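# Localization of singular values of Hankel operators on domains with bounded intrinsic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmer characterized the bounded and the compact Hankel operators on the Bergman space of a domain with bounded intrinsic geometry. We show that local data determine much more. For an arbitrary symbol, the geometric means of the singular values of $H_\phi$ are comparable, up to a dilation of the index, to those of a direct sum of explicit Hankel operators on a fixed polydisc. No assumption is made on the rate of decay. The geometric means cannot be replaced by individual singular values, even on the disc. We deduce two-sided estimates for the counting function, the essential norm, and every Schatten and Lorentz quasi-norm. The results also hold for weighted spaces and for positive Toeplitz operators.

## 1. Introduction

A domain has *bounded intrinsic geometry* [Z1] if it carries a complete Kähler metric with bounded sectional curvature and positive injectivity radius, together with a $C^2$ function whose gradient is bounded and whose Levi form is comparable to the metric. Examples include strongly pseudoconvex domains, finite type domains in $\mathbb C^2$, all bounded convex or homogeneous domains, and Teichmüller spaces.

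Throughout, $\Omega\subset\mathbb C^d$ is a bounded domain of this kind. We write $g$ for its Bergman metric, $\omega$ for the Kähler form, $B(\zeta,\varrho)$ for the metric balls, $V$ for the Bergman volume, and $\mu$ for Lebesgue measure. For $\phi\in L^2_{\rm loc}(\Omega)$ put
$$
G(\zeta)=G_\varrho\phi(\zeta)=\inf_{h\in\mathcal O(B(\zeta,\varrho))}\Big(\int_{B(\zeta,\varrho)}|\phi-h|^2\,dV\Big)^{1/2}.
$$
This function increases with $\varrho$. It is lower semicontinuous in $\zeta$, by Montel's theorem and Fatou's lemma.

### 1.1. Known results

Zimmer [Z2, Theorems 1.2 and 1.7] proved that a densely defined Hankel operator $H_\phi$ on $A^2(\Omega)$ extends to a compact operator if and only if $G_\varrho\phi\to0$ at $\partial\Omega$ for some $\varrho$. It extends to a bounded operator if and only if some $G_\varrho\phi$ is bounded. This generalized work of Luecking [Lu] and Li [Li]. Finer results are known in special settings.

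* Schatten class criteria hold on the disc [Lu] and on strongly pseudoconvex domains [LL]. On the ball, Fang and Xia [FX] characterized the membership of $|H_\phi|^s$, $0<s\le1$, in norm ideals. For Fock spaces see [HV, LWX].
* For a large class of weighted spaces in one variable, Fan, Wang and Zeng [FWZ] showed that $s_n(H_\phi)\lesssim1/\rho(n)$ is equivalent to the same bound for the decreasing rearrangement of $G$. Here $\rho$ increases and $\rho(x)/x^\gamma$ decreases for some $\gamma<1$. For arbitrary $\gamma$ they proved sufficiency. Earlier results of this type concern Toeplitz operators [EE] and antiholomorphic symbols [BEMN].
* On domains with bounded intrinsic geometry, Chen, Ouyang and Tang [COT] estimated essential norms of positive Toeplitz operators and characterized their membership in $S_p$ for $p\ge1$. Li, Long and Wang [LLW] treated $p<1$ on smooth convex domains of finite type.

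The Bergman space criteria above attach one number to each ball. Such data cannot determine the singular values when these decay faster than every power (Example 1). Our main theorem covers all rates of decay and, to my knowledge, is new even on the unit disc.

### 1.2. Setting

Let $\Delta_s=\{w\in\mathbb C^d:\max_m|w_m|<s\}$. We use the following facts from [Z2, Theorems 3.2 and 3.6, Proposition 2.3, Corollary 3.4], with the charts rescaled.

**(F1)** The metric $g$ is complete. There is a real $\lambda\in C^2(\Omega)$ with $i\partial\bar\partial\lambda\ge c\,\omega$ and $|d\lambda|_g\le C$.

**(F2)** For each $\zeta\in\Omega$ there is a holomorphic embedding $\Phi_\zeta:\{|w|<4\sqrt d\}\to\Omega$ with $\Phi_\zeta(0)=\zeta$, such that $\Phi_\zeta^*g$ is uniformly comparable to the Euclidean metric. Consequently, for some $A\ge1$,
$$B(\zeta,s/A)\subset\Phi_\zeta(\Delta_s)\subset B(\zeta,As)\qquad(0<s\le2).$$

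**(F3)** A ball of radius $b$ contains at most $C(a,b)$ points of any $a$-separated set.

**(F4)** There is $C$ such that, for every plurisubharmonic $\varphi$ and every $\bar\partial$-closed $(0,1)$-form $\eta\in L^2_{\rm loc}$, the equation $\bar\partial v=\eta$ has a solution with
$$\int_\Omega|v|^2e^{-\varphi}d\mu\le C\int_\Omega|\eta|_g^2e^{-\varphi}d\mu,$$
provided the right side is finite.

Fix a smooth weight $\psi$ with $0\le i\partial\bar\partial\psi\le C\omega$. Examples are $\psi=0$ and $\psi=a\log K_\Omega(z,z)$, where $a>0$ and $K_\Omega$ is the Bergman kernel. Let $L^2_\psi=L^2(\Omega,e^{-\psi}\mu)$ and $\mathcal A=L^2_\psi\cap\mathcal O(\Omega)$.

For $\phi\in L^2_{\rm loc}$ and $f\in\mathcal A$, let $H_\phi f$ be the element of least norm in $(\phi f+\mathcal O(\Omega))\cap L^2_\psi$, whenever this set is nonempty. This extends the usual Hankel operator. It is a closed operator, because $\mathcal O(\Omega)$ is closed in $L^2_{\rm loc}$. We call $H_\phi$ *bounded* if it is defined and bounded on all of $\mathcal A$. When the usual operator is densely defined, this says exactly that it has a bounded extension, and that extension is $H_\phi$.

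For a bounded operator $Q$ between Hilbert spaces put
$$
s_n(Q)=\inf_{\operatorname{codim}E<n}\|Q|_E\|,\qquad N(t;Q)=\#\{n:s_n(Q)>t\},\qquad \Lambda(Q)=\sum_{n\ge1}\log^+s_n(Q).
$$
Then $\lim_n s_n(Q)$ is the essential norm $\|Q\|_e$. Both $N$ and $\Lambda$ are additive over direct sums. We interpret $\log\det(I+\tau Q^*Q)$ as $\sum_n\log(1+\tau s_n(Q)^2)\in[0,\infty]$.

Constants may depend on $\Omega$, $\psi$ and the radii $r,\varrho$, but not on the symbol.

### 1.3. Results

For $0<r<1$, an *$r$-lattice* is a maximal $r/(2A)$-separated set $\{\zeta_j\}\subset\Omega$. Write $\Phi_j=\Phi_{\zeta_j}$. The sets $\Phi_j(\Delta_{r/2})$ cover $\Omega$.

Let $H^2$ be the Hardy space of $\Delta_1$, with orthonormal basis $(w^\alpha)$. Let $P_r$ be the Bergman projection of $\Delta_r$. The *local Hankel operators* are
$$
T_j:H^2\to L^2(\Delta_r),\qquad T_jf=(I-P_r)\big((\phi\circ\Phi_j)f|_{\Delta_r}\big).
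$$
Thus $T_j$ depends only on the restriction of $\phi\circ\Phi_j$ to $\Delta_r$. Put $T=\bigoplus_jT_j$.

**Theorem 1.** *There is $r_0>0$ such that for each $0<r\le r_0$ there are a constant $C$ and an integer $\kappa\ge1$ with the following property. For every $\phi\in L^2_{\rm loc}(\Omega)$, the operator $H_\phi$ is bounded if and only if $T$ is bounded. In that case, write $s_n=s_n(H_\phi)$ and $\sigma_n=s_n(T)$. Then for all $n\ge1$,*
$$
s_n\le C\sigma_n,\qquad(\sigma_1\cdots\sigma_{\kappa n})^{1/(\kappa n)}\le C\,(s_1\cdots s_n)^{1/n}.\tag{1}
$$
*If $h:[0,\infty)\to[0,\infty)$ is continuous, $h(0)=0$, and $x\mapsto h(e^x)$ is convex, then*
$$
\kappa^{-1}\sum_nh(\sigma_n/C)\le\sum_nh(s_n)\le\sum_nh(C\sigma_n).\tag{2}
$$
*In particular, uniformly in $\tau>0$,*
$$
\log\det(I+\tau H_\phi^*H_\phi)\asymp\sum_j\log\det(I+\tau T_j^*T_j).\tag{3}
$$

Applying (1) with $2n$ gives
$$\sigma_{2\kappa n}\le C\sqrt{s_1s_n}.\tag{4}$$
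So, for example, for any $\gamma>0$ we have $\log(1/s_n)\asymp n^\gamma$ as $n\to\infty$ if and only if $\log(1/\sigma_n)\asymp n^\gamma$.

The next theorem is stated in terms of Zimmer's function $G$. For $x\ge0$ let
$$G^*(x)=\inf\{t>0:V\{G>t\}\le x\},\qquad s(x)=s_{\lfloor x\rfloor+1}(H_\phi).$$

**Theorem 2.** *There is $\varrho_0>0$ such that the following holds for $0<\varrho\le\varrho_0$ and $\phi\in L^2_{\rm loc}(\Omega)$. The operator $H_\phi$ is bounded if and only if $G$ is bounded. In that case, for all $t>0$,*
$$
C^{-1}V\{G>Ct\}\le N(t;H_\phi)\le C\int_{\{CG>t\}}\Big(1+\log\frac{CG}t\Big)^d\,dV.\tag{5}
$$
*For all $x\ge0$, with $a_k=C(k+1)^{d+2}$,*
$$
C^{-1}G^*(Cx)\le s(x)\le C\sup_{k\ge0}2^{-k}G^*(x/a_k).\tag{6}
$$
*Moreover:*

*(a) $\|H_\phi\|\asymp\sup G$ and $\|H_\phi\|_e\asymp\limsup_{\zeta\to\partial\Omega}G(\zeta)$.*

*(b) For every rearrangement-invariant quasi-Banach function space $E$ on $(0,\infty)$, we have $\|s\|_E\asymp\|G^*\|_E$, with constants depending also on $E$. In particular, $\|H_\phi\|_{S_{p,q}}\asymp\|G\|_{L^{p,q}(V)}$ for $0<p<\infty$ and $0<q\le\infty$.*

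*(c) If $s_{2n}\ge cs_n$ for all $n$, or if $G^*(2x)\ge cG^*(x)$ for all $x$, then $s_n\asymp G^*(n)$, with constants depending also on $c>0$.*

Zimmer's main theorem is the case of (a) in which $\psi=0$ and the essential norm vanishes. On the ball, (b) is largely contained in [FX]. For the spaces considered here, (6) gives the equivalence of [FWZ] for every $\gamma>0$ and in every dimension.

**Theorem 3.** *Let $\psi=0$ and let $\nu$ be a locally finite positive Borel measure on $\Omega$. Theorems 1 and 2 hold with $H_\phi$ replaced by the embedding $I_\nu:A^2(\Omega)\to L^2(\nu)$, and with*
$$
T_jf=(f/\det\Phi_j')\circ\Phi_j^{-1}\in L^2(\Phi_j(\Delta_r),\nu),\qquad G(\zeta)^2=\int_{B(\zeta,\varrho)}K_\Omega(z,z)\,d\nu(z).
$$
*In particular, for every $0<p<\infty$, the Toeplitz operator $I_\nu^*I_\nu$ belongs to $S_p$ if and only if $G^2\in L^p(V)$.*

The last assertion extends the local-mass criteria of both [COT] and [LLW].

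The main difficulty is the lower bound in (1). Its proof uses no off-diagonal kernel estimates and has two ingredients.

1. We order the pairs $(j,\alpha)$, each consisting of a lattice point and a Taylor index, by the size of $(1+|\alpha|)e^{\varepsilon\lambda(\zeta_j)}$. In this order, interpolation with unbounded multiplicities can be solved triangularly, at a cost exponential in $|\alpha|$ alone (Section 3).
2. A monotonicity formula for local Fredholm determinants shows that this cost can be absorbed (Section 4).

## 2. Reduction to local operators

There are zero-free holomorphic functions $J_\zeta$ on $\Delta_2$ such that, uniformly in $\zeta$,
$$|J_\zeta|^2\asymp|\det\Phi_\zeta'|^2e^{-\psi\circ\Phi_\zeta}.$$
For $\psi=0$ we take $J_\zeta=\det\Phi_\zeta'$.

In general, the form $\theta=i\partial\bar\partial(\psi\circ\Phi_\zeta)$ is uniformly bounded on the ball $\{|w|<4\sqrt d\}$. The Poincaré homotopy formula gives a uniformly bounded real form $\eta$ with $d\eta=\theta$. Solve $\bar\partial v=\eta^{0,1}$ on this ball with $\|v\|_{L^2}\le C$. Then $u=2\operatorname{Im}v$ satisfies $i\partial\bar\partial u=\theta$. Its Laplacian and its $L^2$ norm are bounded, so $|u|\le C$ on $\Delta_2$. Write $\psi\circ\Phi_\zeta-u=2\operatorname{Re}q$ with $q$ holomorphic, and take $J_\zeta=e^{-q}\det\Phi_\zeta'$.

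For a family of points $\zeta_j$, put $J_j=J_{\zeta_j}$ and $U_ju=J_j\cdot(u\circ\Phi_j)$. For measurable $E\subset\Delta_2$,
$$
\int_E|U_ju|^2d\mu\asymp\int_{\Phi_j(E)}|u|^2e^{-\psi}d\mu.\tag{7}
$$

Call a family $(\zeta_i)_{i\in Z}$ *sparse* if the sets $\Phi_i(\Delta_2)$ are pairwise disjoint. By (7), there is $C_0\ge1$ such that every sparse family satisfies
$$
\sum_{i\in Z}\|U_if\|_{H^2}^2\le C_0^2\|f\|^2\qquad(f\in\mathcal A).\tag{8}
$$
By (F3) and greedy colouring, an $r$-lattice is a union of $\kappa_0=\kappa_0(r)$ sparse families. Hence $U=(U_j):\mathcal A\to\bigoplus_jH^2$ is bounded.

The next lemma is a form of the gluing argument of [Lu, Li, Z2], applied to $\phi f$ instead of $\phi$.

**Lemma 4.** *For every $f\in\mathcal A$,*
$$
\|H_\phi f\|^2\asymp\sum_j\|T_jU_jf\|^2,\tag{9}
$$
*where the left side is $+\infty$ if $f$ is not in the domain of $H_\phi$.*

*Proof.* Put $u=\phi f$ and $D_j=\Phi_j(\Delta_r)$. Define $h_j\in\mathcal O(D_j)$ by $U_jh_j=P_rU_ju$. By (7),
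$$
\|T_jU_jf\|^2\asymp\int_{D_j}|u-h_j|^2e^{-\psi}d\mu\asymp\inf_{h\in\mathcal O(D_j)}\int_{D_j}|u-h|^2e^{-\psi}d\mu .
$$
The sets $D_j$ have bounded overlap, which gives "$\gtrsim$" in (9).

For the converse, transplant by each $\Phi_j$ a fixed nonnegative cutoff that is supported in $\Delta_r$ and equals $1$ on $\Delta_{r/2}$. Normalizing gives a partition of unity $(\chi_j)$ with $\operatorname{supp}\chi_j\subset D_j$ and $|\bar\partial\chi_j|_g\le C$. For $u_1=\sum_j\chi_jh_j$ we have
$$u-u_1=\sum_j\chi_j(u-h_j),\qquad\bar\partial u_1=\sum_j(h_j-u)\bar\partial\chi_j.$$
The squared $L^2_\psi$ norms of both expressions are at most a constant times the right side of (9), which we may assume finite. Solve $\bar\partial v=\bar\partial u_1$ by (F4) with weight $\psi$. Then $u_1-v$ is holomorphic, so $\|H_\phi f\|\le\|u-u_1\|+\|v\|$. ∎

## 3. Triangular interpolation

In this section $(\zeta_i)_{i\in Z}$ is any finite sparse family. **All constants in this section depend only on $\Omega$ and $\psi$.** The radius $r$ plays no role.

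Let $y=e^{-\varepsilon\lambda}$. By (F1), for a small fixed $\varepsilon>0$,
$$
i\partial\bar\partial(-y)=y\big(\varepsilon\, i\partial\bar\partial\lambda-\varepsilon^2\,i\partial\lambda\wedge\bar\partial\lambda\big)\ge c\,y\,\omega.\tag{10}
$$
Put $y_i=y(\zeta_i)$. Since $\lambda$ is Lipschitz, $y\asymp y_i$ on $\Phi_i(\Delta_2)$. Let $H^2_k$ be the closed span of $\{w^\alpha:|\alpha|\ge k\}$ in $H^2$.

The first lemma uses the Hörmander–Bombieri method of logarithmic poles.

**Lemma 5.** *There is $M\ge2$ with the following property. Let $\xi>0$, and suppose that $k_i:=\lfloor\xi y_i\rfloor\ge1$ for all $i\in Z$. For any polynomials $p_i$ there is $f\in\mathcal A$ with*
$$U_if-p_i\in H^2_{2k_i}\quad(i\in Z),\qquad\|f\|^2\le\sum_iM^{2k_i}\|p_i\|_{H^2}^2.$$

*Proof.* Fix $\chi\in C_c^\infty(\Delta_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\Delta_{1/2}$. The function $\vartheta(w)=\chi(w)\log(|w|^2/d)$ is nonpositive, and its Levi form is bounded below as a current. Extending transplanted functions by zero, define
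$$
\varphi=-C_1\xi y+\sum_i(2k_i+d)\,\vartheta\circ\Phi_i^{-1}\le0.
$$
On $\Phi_i(\Delta_2)$ we have $2k_i+d\asymp k_i\asymp\xi y$. So by (10), $\varphi$ is plurisubharmonic if $C_1$ is a large enough constant. Also $-\varphi\le Ck_i$ on $\Phi_i(\Delta_1\setminus\Delta_{1/2})$.

Let $f_0=\sum_i(\chi p_i/J_i)\circ\Phi_i^{-1}$. By (7),
$$
\|f_0\|^2+\int_\Omega|\bar\partial f_0|_g^2e^{-\psi-\varphi}d\mu\le C\sum_ie^{Ck_i}\|p_i\|_{H^2}^2.
$$
Solve $\bar\partial v=\bar\partial f_0$ by (F4) with weight $\psi+\varphi$, and put $f=f_0-v$. Since $\varphi\le0$ and $k_i\ge1$, the required norm bound holds for a suitable $M$.

On $\Delta_{1/2}$ the function $U_iv=p_i-U_if$ is holomorphic, and $|U_iv|^2|w|^{-4k_i-2d}$ is integrable there. Hence $U_iv$ vanishes to order at least $2k_i$ at $0$. ∎

From now on fix
$$R=(4^{d+1}MC_0)^{-1}.$$
For a finite family of vectors in a Hilbert space, $\operatorname{vol}$ denotes the square root of the Gram determinant. It equals the product of the distances from each vector to the span of its predecessors. The empty family has volume $1$. For a finite set $S\subset\mathbb N_0^d$, put $\deg S=\sum_{\alpha\in S}|\alpha|$.

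**Lemma 6.** *For each $i\in Z$ let $S_i\subset\mathbb N_0^d$ be finite. Let $\ell_{i,\alpha}$, $\alpha\in S_i$, be bounded functionals on $H^2$ such that*
$$
\ell_{i,\alpha}(w^\beta)=\delta_{\alpha\beta}\quad(\beta\in S_i),\qquad|\ell_{i,\alpha}(w^\beta)|\le R^{|\beta|-|\alpha|}\quad(\beta\in\mathbb N_0^d).\tag{11}
$$
*Then, in the dual space $\mathcal A^*$,*
$$
\operatorname{vol}\big(\ell_{i,\alpha}\circ U_i:\ i\in Z,\ \alpha\in S_i\big)\ge\prod_{i\in Z}(2M)^{-\#S_i}M^{-\deg S_i}.
$$

*Proof.* Order the pairs $(i,\beta)$, $\beta\in S_i$, so that $(|\beta|+1)/y_i$ is nondecreasing. Fix a pair $(j,\alpha)$. It suffices to find $f\in\mathcal A$ such that

* $\|f\|\le2M^{|\alpha|+1}$;
* $\ell_{j,\alpha}(U_jf)=1$;
* $\ell_{i,\beta}(U_if)=0$ for all earlier pairs $(i,\beta)$.

Indeed, $\ell_{j,\alpha}\circ U_j$ is then at distance at least $(2M^{|\alpha|+1})^{-1}$ from the span of its predecessors.

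Set $\xi=(|\alpha|+1)/y_j$, $k_i=\lfloor\xi y_i\rfloor$, and $Z'=\{i\in Z:k_i\ge1\}$. Then $k_j=|\alpha|+1$, and every earlier pair $(i,\beta)$ satisfies $|\beta|<k_i$. For $i\in Z'$ define
$$
E_i=\operatorname{span}\{w^\beta:\beta\in S_i,\ |\beta|<k_i\},\qquad\Pi_iu=\sum_{\beta\in S_i,\ |\beta|<k_i}\ell_{i,\beta}(u)\,w^\beta.
$$
By (11), $\Pi_i$ is a projection of $H^2$ onto $E_i$. With $k=k_i$, its Hilbert–Schmidt norm on $H^2_{2k}$ gives
$$
\|\Pi_i|_{H^2_{2k}}\|^2\le\sum_{|\beta|<k}\ \sum_{|\gamma|\ge2k}R^{2|\gamma|-2|\beta|}\le\sum_{m\ge2k}k^d(m+1)^dR^m\le2(4^dR)^{2k}.\tag{12}
$$
In the last step we used $k(m+1)\le4^m$ and $4^dR\le\frac12$.

Give $E=\bigoplus_{i\in Z'}E_i$ the norm $\|p\|_E^2=\sum_iM^{2k_i}\|p_i\|^2_{H^2}$. For $p\in E$, let $\mathcal Ep$ be the solution of least norm to the interpolation problem of Lemma 5 on $Z'$. The map $\mathcal E:E\to\mathcal A$ is a linear contraction. Define $L:E\to E$ by $(Lp)_i=\Pi_iU_i\mathcal Ep$.

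Since $p_i$ has degree less than $k_i$, the function $U_i\mathcal Ep-p_i$ is the orthogonal projection of $U_i\mathcal Ep$ onto $H^2_{2k_i}$. Also $(Lp-p)_i=\Pi_i(U_i\mathcal Ep-p_i)$. Therefore (12) and (8) give
$$
\|Lp-p\|_E^2\le2\sum_{i\in Z'}(4^dRM)^{2k_i}\|U_i\mathcal Ep\|_{H^2}^2\le2(4^dRMC_0)^2\|p\|_E^2=\tfrac18\|p\|_E^2.
$$
So $L$ is invertible and $\|L^{-1}\|\le2$.

Let $q\in E$ have $q_j=w^\alpha$ and all other components zero. Then $\|q\|_E=M^{|\alpha|+1}$, and $f=\mathcal EL^{-1}q$ has the three required properties. ∎

## 4. A monotonicity formula for local determinants

Define $r_0$ by
$$
\log(R/\sqrt{r_0})=2^{d+1}\log(M/R),\tag{13}
$$
and let $0<r\le r_0$. Note that $r<\sqrt r<R\le4^{-d-1}$.

Call a bounded operator $X$ from $H^2$ to a Hilbert space *$r$-local* if
$$\|X(w_mf)\|\le r\|Xf\|\qquad(f\in H^2,\ 1\le m\le d).$$
Each $T_j$ is $r$-local. Indeed, $\|T_jf\|$ is the distance from $(\phi\circ\Phi_j)f$ to $A^2(\Delta_r)$, and multiplication by $w_m$ preserves $A^2(\Delta_r)$ and has norm $r$ on $L^2(\Delta_r)$.

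An $r$-local operator satisfies $\|Xw^\alpha\|\le r^{|\alpha|}\|X1\|$. We have
$$\sum_{|\alpha|\ge k}r^{2|\alpha|}\le4^{-k}(1-4r^2)^{-d}\le4^{1-k},$$
and $H^2_k$ has codimension at most $k^d$. This gives the standard Taylor approximation bounds
$$
\|X1\|\le\|X\|\le2\|X1\|,\qquad s_{k^d+1}(X)\le2^{1-k}\|X1\|.\tag{14}
$$

Write $v\otimes v$ for the operator $\langle\cdot,v\rangle v$. For $\rho>r$ define
$$
Y_\rho=\sum_\alpha\rho^{-2|\alpha|}\,Xw^\alpha\otimes Xw^\alpha,\qquad F(\rho)=\log\det(I+Y_\rho).
$$
The series and its derivative in $\rho$ converge in trace norm, locally uniformly in $\rho$. Also $Y_1=XX^*$.

Put $\mathcal V(S)=\operatorname{vol}(Xw^\alpha:\alpha\in S)$. Expanding the determinant in principal minors of the Gram matrix gives
$$
e^{F(\rho)}=\sum_{S\subset\mathbb N_0^d\text{ finite}}\rho^{-2\deg S}\,\mathcal V(S)^2.\tag{15}
$$

**Lemma 7.** *If $X$ is $r$-local, then $(\log(\rho/r))^dF(\rho)$ is nondecreasing for $\rho>r$. In particular, $F(\sqrt r)\le2^dF(1)$.*

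*Proof.* By locality, the formula $W_mXf=r^{-1}X(w_mf)$ defines a contraction $W_m$ on the closure of the range of $X$. We work on that space.

Put $x=2\log(\rho/r)$ and $Y=Y_\rho$, and let $(\eta_n)$ be the eigenvalues of $Y$ in decreasing order. Let $Y_{m,k}$ be the part of the series for $Y$ in which $\alpha_m\ge k$. Then
$$
-\frac{dY}{dx}=\sum_{m=1}^d\sum_{k\ge1}Y_{m,k},\qquad0\le Y_{m,k}\le Y,\qquad Y_{m,k}=e^{-kx}W_m^kYW_m^{*k}.
$$
The second relation gives $(I+Y)^{-1}\le(I+Y_{m,k})^{-1}$. The third shows that the $n$-th eigenvalue of $Y_{m,k}$ is at most $e^{-kx}\eta_n$. Hence
$$
\begin{aligned}
-\frac{dF}{dx}&=\sum_{m,k}\operatorname{tr}\big((I+Y)^{-1}Y_{m,k}\big)\le\sum_{m,k}\operatorname{tr}\big((I+Y_{m,k})^{-1}Y_{m,k}\big)\\
&\le d\sum_n\sum_{k\ge1}\frac{e^{-kx}\eta_n}{1+e^{-kx}\eta_n}\le\frac dx\sum_n\int_0^\infty\frac{e^{-u}\eta_n}{1+e^{-u}\eta_n}\,du=\frac dx\,F.
\end{aligned}
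$$
Thus $x^dF$ is nondecreasing. ∎

We now select a set of monomials that carries a fixed share of $\Lambda(X)$ after the cost in Lemma 6 is paid. The choice by maximal volume is the classical device behind Auerbach bases.

**Lemma 8.** *Let $X$ be $r$-local with $\|X1\|>1$. There is a finite nonempty set $S\subset\mathbb N_0^d$ such that*
$$
M^{-\deg S}\,\mathcal V(S)\ge e^{-\#S}\,e^{\Lambda(X)/2}.\tag{16}
$$
*Moreover, if $P$ is the orthogonal projection onto $\operatorname{span}\{Xw^\alpha:\alpha\in S\}$, then the functionals $\ell_\alpha$ defined by*
$$PXf=\sum_{\alpha\in S}\ell_\alpha(f)\,Xw^\alpha$$
*satisfy (11).*

*Proof.* Put $u_\alpha=R^{-|\alpha|}Xw^\alpha$. Choose a finite set $S$ maximizing
$$\operatorname{vol}(u_\alpha:\alpha\in S)=R^{-\deg S}\mathcal V(S).$$
The maximum exists because (15) converges at $\rho=R$. Denote it by $e^D$. Since $\|X1\|>1$, we have $D>0$ and $S\ne\emptyset$.

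The first condition in (11) is clear. For the second, let $\beta\notin S$. The coefficient of $u_\alpha$ in $Pu_\beta$ is $R^{|\alpha|-|\beta|}\ell_\alpha(w^\beta)$. Replacing $u_\alpha$ by $u_\beta$ multiplies the volume by at least the modulus of this coefficient. By maximality that modulus is at most $1$, which proves (11).

By (15) and maximality,
$$
e^{F(1)}\le e^{2D}\sum_{S'}R^{2\deg S'}=e^{2D}\prod_\alpha(1+R^{2|\alpha|})\le e^{2D+2},
$$
because $\sum_\alpha R^{2|\alpha|}=(1-R^2)^{-d}\le2$. In particular,
$$\Lambda(X)\le\tfrac12F(1)\le D+1.$$

Keeping only the term $S$ in (15) at $\rho=\sqrt r$, and using Lemma 7, we get
$$
2D+2\deg S\cdot\log(R/\sqrt r)\le F(\sqrt r)\le2^{d+1}(D+1).
$$
By (13), this implies $\deg S\cdot\log(M/R)\le(D+1)/2$. Therefore
$$
\log\big(M^{-\deg S}\mathcal V(S)\big)=D-\deg S\cdot\log(M/R)\ge\frac{D+1}2-1\ge\frac{\Lambda(X)}2-\#S.\qquad∎
$$

## 5. The determinant inequality

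**Proposition 9.** *Let $0<r\le r_0$, and let $(X_j)$ be $r$-local operators indexed by an $r$-lattice. Let $Q$ be a bounded operator from $\mathcal A$ to a Hilbert space such that*
$$\sum_j\|X_jU_jf\|^2\le\|Qf\|^2\qquad(f\in\mathcal A).$$
*Then, with $\kappa=2\kappa_0$ and $C_2=4eM$,*
$$
\sum_j\Lambda(X_j)\le\kappa\,\Lambda(C_2Q).\tag{17}
$$
*Furthermore, for all $t>0$,*
$$
\#\{j:\|X_j1\|>eC_2t\}\le C\,N(t;Q).\tag{18}
$$

*Proof.* First let $Z$ index a finite sparse subfamily with $\|X_i1\|>1$ for all $i\in Z$. Take $S_i$, $P_i$ and $\ell_{i,\alpha}$ from Lemma 8, write $\mathcal V_i$ for the volume function of $X_i$, and put $n=\sum_i\#S_i$.

The operator $Wf=(P_iX_iU_if)_{i\in Z}$ takes values in an $n$-dimensional space and satisfies $\|Wf\|\le\|Qf\|$. It is the composition of
$$f\mapsto(\ell_{i,\alpha}(U_if))_{i,\alpha}\in\mathbb C^n$$
with an isomorphism whose determinant has modulus $\prod_i\mathcal V_i(S_i)$. Lemma 6 and (16) now give
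$$
\prod_{m\le n}s_m(Q)\ge\det(WW^*)^{1/2}=\operatorname{vol}(\ell_{i,\alpha}\circ U_i)\prod_i\mathcal V_i(S_i)\ge(2eM)^{-n}\exp\Big(\frac12\sum_{i\in Z}\Lambda(X_i)\Big).
$$
Thus $\sum_{i\in Z}\Lambda(X_i)\le2\Lambda(2eMQ)$.

In general, $\Lambda(X_j)>0$ implies $\|2X_j1\|>1$, by (14). Apply the preceding bound to the operators $2X_j$ and $2Q$, omitting the indices with $\Lambda(X_j)=0$. We obtain
$$\sum_{i\in Z}\Lambda(X_i)\le2\Lambda(C_2Q)$$
for every finite sparse subfamily, and hence for every sparse subfamily. Summing over the $\kappa_0$ sparse families proves (17).

For (18), by homogeneity we may assume $t=1/C_2$. Let $I$ be a finite set of indices with $\|X_j1\|>e$. Put $X_j'=eX_j/\|X_j1\|$ for $j\in I$, and $X_j'=0$ otherwise. Let $Q'f=(X'_jU_jf)_j$. Then $\|Q'f\|\le\|Qf\|$, and $\|Q'\|\le2e\|U\|$ by (14). Applying (17) to this family gives
$$
\#I\le\sum_j\Lambda(X'_j)\le\kappa\Lambda(C_2Q')\le\kappa\log^+(2eC_2\|U\|)\,N(1/C_2;Q')\le C\,N(1/C_2;Q).\qquad∎
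$$

## 6. Proofs of the theorems

### Proof of Theorem 1

If $T$ is bounded, then (9) shows that $H_\phi$ is bounded and that
$$s_n\le Cs_n(TU)\le C\|U\|\sigma_n.$$

Conversely, suppose $H_\phi$ is bounded. By (9), Proposition 9 applies with $X_j=T_j/t$ and $Q=CH_\phi/t$. After enlarging $C$ we get
$$
\sum_j\Lambda(T_j/t)\le\kappa\,\Lambda(CH_\phi/t)\qquad(t>0).\tag{19}
$$
The right side vanishes for $t>C\|H_\phi\|$. So $\sup_j\|T_j\|\le C\|H_\phi\|$, the operator $T$ is bounded, and the left side of (19) equals $\Lambda(T/t)$.

If $s_n>0$, take $t=Cs_n$ in (19). This gives
$$\sum_{m\le\kappa n}\log(\sigma_m/t)\le\kappa\sum_{m\le n}\log(Cs_m/t).$$
The terms $\log t$ cancel, and the second inequality in (1) follows. If $s_n=0$, the right side of (19) is at most $\kappa(n-1)\log(1/t)+O(1)$ as $t\to0$. This forces $\sigma_{\kappa n}=0$, so (1) holds again.

A function $h$ as in (2) is nondecreasing and can be written as
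$$h(s)=\int_{\mathbb R}\log^+(se^{-x})\,dm(x),$$
where the positive measure $m$ is the second derivative of $x\mapsto h(e^x)$. Integrating (19) against $m$ gives the left inequality in (2). The right inequality follows from $s_n\le C\sigma_n$.

For (3), take $h(s)=\log(1+\tau s^2)$ and use $h(Cs)\le C^2h(s)$ for $C\ge1$. ∎

### Proof of Theorem 2

Put $\varrho_0=r_0/(2A)$ and $\gamma_j=\|T_j1\|$. By (F2), $\gamma_j$ is comparable to the distance from $\phi$ to the holomorphic functions in $L^2(\Phi_j(\Delta_r),V)$. We use a different lattice for each half of (5).

*Lower bound.* Suppose $H_\phi$ is bounded, and take $r=r_0$. The balls $B(\zeta_j,\varrho_0)$ cover $\Omega$ and have uniformly bounded volume. If $\zeta\in B(\zeta_j,\varrho_0)$, then $B(\zeta,\varrho)\subset\Phi_j(\Delta_r)$, so $G(\zeta)\le C\gamma_j$. By (9) and (18),
$$
\{G>Ct\}\ \text{ is covered by at most }C\,N(t;H_\phi)\text{ of the balls }B(\zeta_j,\varrho_0).\tag{20}
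$$
This proves the left inequality in (5). Taking $t>\|H_\phi\|$ also gives $\sup G\le C\|H_\phi\|$.

*Upper bound.* Suppose $G$ is bounded, and take $r=\varrho/(2A)$. The balls $B_j=B(\zeta_j,r/(4A))$ are disjoint and have volume bounded below. For $\zeta\in B_j$ we have $\Phi_j(\Delta_r)\subset B(\zeta,\varrho)$, so
$$\gamma_j\le CG(\zeta)\qquad(\zeta\in B_j).\tag{21}$$
By (14) and Theorem 1, $H_\phi$ is bounded, $\|H_\phi\|\le C\sup G$, and
$$
N(Ct;H_\phi)\le\sum_jN(t;T_j)\le\sum_{j:\,2\gamma_j>t}\lceil\log_2(2\gamma_j/t)\rceil^d.
$$
Using (21) and integrating over the balls $B_j$ gives the right inequality in (5).

*Proof of (6).* Note that $s(x)=\inf\{t>0:N(t;H_\phi)\le x\}$. The left inequality therefore follows from (5). Splitting the integral in (5) dyadically gives
$$N(t;H_\phi)\le C'\sum_{k\ge0}(k+1)^d\,V\{G>2^kt/C\}.$$
Take $a_k=2C'(k+1)^{d+2}$. If $t>C\sup_k2^{-k}G^*(x/a_k)$, the right side is at most $C'\sum_k(k+1)^dx/a_k\le x$. This proves the right inequality.

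*Proof of (a).* The norm estimate was obtained above. If $t>\|H_\phi\|_e$, then $N(t;H_\phi)<\infty$, so $\{G>Ct\}$ is relatively compact by (20). Conversely, if $t>C\limsup_{\zeta\to\partial\Omega}G(\zeta)$, then the integral in (5) is finite, so $\|H_\phi\|_e\le t$.

*Proof of (b).* The function $f(\cdot/2)$ is equimeasurable with the sum of two disjoint copies of $f$. Hence the dilation $f\mapsto f(\cdot/a)$ has norm $O(a^b)$ on $E$ for $a\ge1$, for some $b=b(E)$. The left inequality in (6) then gives $\|G^*\|_E\lesssim\|s\|_E$.

For the converse, bound the supremum in (6) by the sum. The Aoki–Rolewicz theorem provides $\theta\in(0,1]$ such that
$$\|s\|_E^\theta\lesssim\sum_k(2^{-k}a_k^b)^\theta\,\|G^*\|_E^\theta\lesssim\|G^*\|_E^\theta.$$

*Proof of (c).* If $f$ is nonincreasing and $f(2x)\ge cf(x)$, then $f(x/a)\lesssim a^bf(x)$ for $a\ge1$, with $b=b(c)$. If this holds for $f=G^*$, then (6) gives $s\asymp G^*$ at once.

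If $s_{2n}\ge cs_n$, then it holds for $f=s$. The left inequality in (6) gives $G^*\lesssim s$, and so
$$2^{-k}G^*(x/a_k)\lesssim2^{-k}a_k^b\,s(x).$$
Thus, for a fixed large $k_0$, the terms with $k>k_0$ on the right of (6) are at most $s(x)/2$. It follows that $s(x)\le CG^*(x/a_{k_0})$. Hence $G^*(x)\gtrsim s(a_{k_0}x)\gtrsim s(x)$.

In both cases, $s_n=s(n-\frac12)\asymp G^*(n)$. ∎

### Proof of Theorem 3

The stated operators $T_j$ are $r$-local, and $T_jU_jf$ is the restriction of $f$ to $\Phi_j(\Delta_r)$. These sets cover $\Omega$ with bounded overlap, so (9) holds with $I_\nu$ in place of $H_\phi$.

By [Z2, Theorem 3.8(1)], we have $K_\Omega(\Phi_j(w),\Phi_j(w))\,|\det\Phi_j'(w)|^2\asymp1$ uniformly. Hence
$$\|T_j1\|^2\asymp\int_{\Phi_j(\Delta_r)}K_\Omega(z,z)\,d\nu(z).$$
This gives the same two comparisons between $\gamma_j$ and $G$ as before. The proofs of Theorems 1 and 2 used nothing else about $H_\phi$. ∎

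## 7. Sharpness

For $0<\delta\le\frac12$ let $b_\delta=\delta^{-d}\mathbf 1_{\Delta_{\delta r}}$. The functions
$$(I-P_r)(b_\delta w^\alpha)=\delta^{-d}\big(\mathbf 1_{\Delta_{\delta r}}-\delta^{2|\alpha|+2d}\big)w^\alpha$$
are orthogonal in $L^2(\Delta_r)$, and so are the functions $b_\delta w^\alpha$. Their norms are therefore the singular values of the corresponding operators on $H^2$. Direct integration gives
$$
c\,(\delta r/2)^{|\alpha|}\le\|(I-P_r)(b_\delta w^\alpha)\|\le\|b_\delta w^\alpha\|\le C\delta^{|\alpha|},\tag{22}
$$
with constants independent of $\delta$ and $\alpha$.

**Example 1: the size of $G$ does not determine fast decay.** Let $\Omega$ be arbitrary and take $r=\varrho/(2A)$. Choose an infinite sparse subfamily of the lattice, label it $\zeta_1,\zeta_2,\dots$, and put
$$\phi=\sum_{j\ge1}e^{-j}\,b_{\delta_j}\circ\Phi_j^{-1}.$$
By (21) and (22), $G\gtrsim e^{-j}$ on $B_j$. Taking $h=0$ in the definition of $G$ shows that $G\lesssim e^{-m}$ outside $m$ balls of a fixed radius. So for every choice of $(\delta_j)$,
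$$\log(1/G^*(x))\asymp x\qquad(x\to\infty).$$

Since $\|H_\phi f\|^2\le\|\phi f\|^2\lesssim\sum_je^{-2j}\|b_{\delta_j}U_jf\|^2$, estimate (22) gives
$$N(Ce^{-L};H_\phi)\le\#\{(j,\alpha):j+|\alpha|\log(1/\delta_j)\le L\}.$$
As $L\to\infty$, this is $O(L^{d+1})$ if $\delta_j=\frac12$, and $O(L^d)$ if $\delta_j=e^{-j^2}$. The lower bound in (22) gives $N(e^{-L};T)\gtrsim L^{d+1}$ and $N(e^{-L};T)\gtrsim L^d$ in the two cases. Using (4), we conclude that as $n\to\infty$,
$$
\log\frac1{s_n(H_\phi)}\asymp\begin{cases}n^{1/(d+1)}&\text{if }\delta_j=\frac12,\\[2pt] n^{1/d}&\text{if }\delta_j=e^{-j^2}.\end{cases}
$$
Thus Theorem 1 distinguishes symbols whose functions $G^*$ decay at the same rate. The first case also shows that the exponent $d$ in (5) cannot be lowered on any domain in the class.

**Example 2: the geometric means in (1) are necessary.** Let $\Omega$ be the unit disc, let $\psi=0$, and fix $r\le r_0$. We show that there are no constants $\kappa$ and $C$ such that $\sigma_{\kappa n}\le Cs_n$ for all $n$ and all bounded symbols.

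Let $Z$ index a maximal sparse subfamily of the lattice, and put $t_j=1-|\zeta_j|$. Every point of the disc lies within a bounded Bergman distance of this subfamily. Comparison with $\int(1-|z|)\,dV$ therefore gives, for small $\epsilon$,
$$\sum_{j\in Z,\ t_j\ge\epsilon}t_j\gtrsim\log(1/\epsilon).$$
For a large integer $L$ put
$$\phi_L=\sum_{j\in Z}e^{Lt_j}\,b_{1/2}\circ\Phi_j^{-1}.$$

On the $j$-th chart, $t_j\asymp1-|z|\le\log(1/|z|)$. So $|\phi_L(z)|\le2|z|^{-mL}$ for an integer $m$ independent of $L$. If $f$ vanishes to order $2mL$ at $0$, then $\|z^{-mL}f\|^2\le2\|f\|^2$, as one checks on monomials. Hence
$$s_{2mL+1}(H_{\phi_L})\le2\sqrt2.$$

On the other hand, if $j\in Z$ and $t_j\ge L^{-1/2}$, then by (22) the operator $T_j$ has at least $cLt_j$ singular values exceeding $e^{\sqrt L/2}$. Summing over these $j$ gives
$$\sigma_n\ge e^{\sqrt L/2}\qquad\text{for all }n\le c'L\log L.$$
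Taking $n=2mL+1$ in the proposed inequality and letting $L\to\infty$ gives a contradiction.
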